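# Almost-equidistant sets: a sharp form of the $d^{4/3}$ bound, and a construction with $(4-o(1))d$ points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set in $\mathbb R^d$ is *almost equidistant* if among any three of its points some two are at distance 1. The best known general bounds on its maximum size $f(d)$ were $2d+4\le f(d)=O(d^{4/3})$. We prove
$$(4-o(1))\,d\le f(d)<(d+1)^{4/3}+2(d+1)\qquad(d\ge 21).$$
For sets on a sphere we give a precise bound that is attained if and only if a certain strongly regular graph exists. In particular, the largest almost-equidistant set on a sphere in $\mathbb R^{22}$ has exactly 100 points.

## 1. Introduction

### Previous results

Rosenfeld [13] proved that an almost-equidistant set on a sphere of radius $1/\sqrt2$ in $\mathbb R^d$ has at most $2d$ points. Bezdek and Lángi [3] proved the bound $2d+2$ for all radii at most $1/\sqrt2$; see [1] for refinements.

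For arbitrary sets, Balko, Pór, Scheucher, Swanepoel and Valtr [2] proved $f(d)=O(d^{3/2})$, and Polyanskii [11] proved $f(d)=O(d^{13/9})$. Kupavskii, Mustafa and Swanepoel [8] improved this to $O(d^{4/3})$, and Polyanskii [12] gave a second proof. Neither proof specifies a constant. The lower bound $f(d)\ge 2d+4$ for $d\ge3$ is from [2]. To my knowledge, these are the best general bounds to date. It is conjectured in [11] that $f(d)=O(d)$.

### New results

For $p>0$, define
$$N(p)=r^2(r+3)^2,\qquad\text{where } r>0 \text{ solves } r^3+3r^2+r=p .$$
Thus $N(5)=16$ and $N(22)=100$. A *Krein graph of degree $p$* will mean a strongly regular graph with parameters $(N(p),\,p,\,0,\,r(r+1))$.

**Theorem A.**

1. For every $d\ge21$,
$$f(d)\le N(d+1)<(d+1)^{4/3}+2(d+1).$$
2. For every $d\ge22$, an almost-equidistant set on a sphere of any radius in $\mathbb R^d$ has at most $N(d)$ points. Such a set with exactly $N(d)$ points exists if and only if there is a Krein graph of degree $d$.

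The Higman–Sims graph has parameters $(100,22,0,6)$ [4]. So the maximum on spheres in $\mathbb R^{22}$ is exactly 100, and $100\le f(22)\le105$.

A shorter argument gives the same leading term in every dimension, in a form that depends on the largest unit simplex in the set.

**Theorem B.** Let $V\subset\mathbb R^d$ be almost equidistant, and let $k\le d+1$ be the largest number of points of $V$ that are pairwise at distance 1. Then
$$|V|\le k(d+1)^{1/3}+6(d+1).$$

The corresponding estimate in [8] is $O(k^{2/3}d^{2/3})$ for $k>d^{2/3}$. The order of magnitude in Theorem B, though not the coefficient 1, can also be obtained by tracking $k$ through the proof in [12].

The third result doubles the leading term of the lower bound.

**Theorem C.** If there is a Hadamard matrix of order $\ell$, then $f(\ell+1)\ge4\ell$. Consequently $f(d)\ge(4-o(1))d$.

For example, $f(9)\ge32$, whereas [2] gives $f(9)\ge24$.

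### What remains open

We do not lower the exponent $4/3$, and the linear conjecture remains open. Theorem A identifies an obstacle to any further progress. If a Krein graph of degree $d\ge 22$ exists, then $N(d)\le f(d)\le N(d+1)$, so our bound is within $O(d^{1/3})$ of the truth. Hence even a bound $f(d)\le(1-\varepsilon)d^{4/3}$ for large $d$ would show that there are only finitely many Krein graphs. As far as I know, this is an open problem. These graphs exist for $r=1,2$ and do not exist for $r=3$ [4, 7].

### Method

We use two known ingredients. The first is Rosenfeld's cubic trace identity, applied to a matrix with one exceptional eigenvalue as in [11, 12]. The second is that the points at non-unit distance from a given point form a regular simplex [2, 5, 8, 12].

The new step is to regard the points as vectors in a Lorentzian space, and to choose a time direction and weights on the points simultaneously. This is similar in spirit to the conformal barycentre of Douady and Earle [6]. A single extreme point then controls the exceptional eigenvalue.

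## 2. The construction

*Proof of Theorem C.* Let $e_1,\dots,e_\ell$ be the standard basis of $\mathbb R^\ell$. Let $h_1,\dots,h_\ell$ be the rows of a Hadamard matrix divided by $\sqrt\ell$. Both bases are orthonormal, and $\langle e_i,h_j\rangle=\pm\ell^{-1/2}$. In $\mathbb R^{\ell+1}$ take the two cross-polytopes
$$X=\{(\pm e_i/\sqrt2,\ 0)\},\qquad Y=\{(\pm h_j/\sqrt2,\ \ell^{-1/4})\}.$$

Two vertices of the same cross-polytope are at distance 1 unless they are opposite. For signs $\sigma,\tau$, the squared distance between $(\sigma e_i/\sqrt2,0)$ and $(\tau h_j/\sqrt2,\ell^{-1/4})$ is
$$1-\sigma\tau\langle e_i,h_j\rangle+\ell^{-1/2}.$$
So each vertex of one cross-polytope is at distance 1 from exactly one vertex in every opposite pair of the other.

Among any three points of $X\cup Y$, two belong to the same cross-polytope. If they are not opposite, they are at distance 1. If they are opposite, the third point is at distance 1 from at least one of them. Hence $f(\ell+1)\ge4\ell$.

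Paley [10] constructed Hadamard matrices of order $q+1$ for all primes $q\equiv3\pmod 4$. By the prime number theorem for arithmetic progressions, there is such an order $\ell\le d-1$ with $\ell=(1-o(1))d$. Since $f$ is nondecreasing, the theorem follows. ∎

## 3. Balanced representations

The *graph* of a real symmetric $n\times n$ matrix $M$ has an edge $i\sim j$ whenever $i\ne j$ and $M_{ij}\ne0$. Call $M$ *$p$-admissible* if

- all its diagonal entries are 1,
- its graph is triangle-free, and
- it has at most $p$ positive eigenvalues and at most one negative eigenvalue.

The neighbours of a vertex index an identity principal submatrix. So every degree is at most $p$.

It suffices to bound finite almost-equidistant sets. Given one, $\{v_1,\dots,v_n\}\subset\mathbb R^d$, put $b_i=\frac12-\|v_i\|^2$ and
$$M_{ij}=1-\|v_i-v_j\|^2=2\langle v_i,v_j\rangle+\tfrac12(1+b_i)(1+b_j)-\tfrac12(1-b_i)(1-b_j). \tag{1}$$
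This matrix is $(d+1)$-admissible, and its degrees are at most the number $k$ in Theorem B. If the points lie on a sphere of radius $R\ge1/\sqrt2$ about the origin, then $M_{ij}=2\langle v_i,v_j\rangle-(2R^2-1)$, so $M$ is $d$-admissible.

For the rest of this section, $M$ is $p$-admissible with all degrees at most $\Delta$. A *representation* of $M$ consists of $y_i\in\mathbb R^p$ and $\zeta_i\in\mathbb R$ such that
$$M_{ij}=\langle y_i,y_j\rangle-\zeta_i\zeta_j\qquad\text{for all } i,j.$$
It is *balanced* with weights $a_i>0$ if $\sum_i a_i\zeta_iy_i=0$.

**Lemma 1.** Let $\varphi:[0,\infty)\to(0,\infty)$ be continuous with $\int_0^\infty\varphi=\infty$. Then $M$ has a representation that is balanced with weights $a_i=\varphi(\zeta_i^2)$.

*Proof.* If $M$ is positive semidefinite, take all $\zeta_i=0$. Otherwise $M_{ij}=[x_i,x_j]$, where the vectors $x_i$ span a space with a nondegenerate form $[\cdot,\cdot]$ of signature $(p',1)$, and $p'\le p$.

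Put $\Phi(s)=\int_0^s\varphi$. Since the $x_i$ span and the form is nondegenerate, the function
$$t\mapsto\sum_i\Phi([x_i,t]^2)$$
tends to infinity as $t$ does. It therefore attains a minimum on the closed set $\{t:[t,t]=-1\}$.

Let $t$ be a minimizer, and write $x_i=y_i+\zeta_it$ with $y_i\in t^\perp$. The form is positive definite on $t^\perp$, so this is a representation. For a unit vector $v\in t^\perp$, differentiate along the curve $t\cosh s+v\sinh s$ at $s=0$. This gives $\sum_i\varphi(\zeta_i^2)\zeta_i\langle y_i,v\rangle=0$. Since $v$ is arbitrary, the representation is balanced. ∎

For a balanced representation, write
$$w_i=a_i\zeta_i^2,\qquad g_i=a_i\|y_i\|^2=a_i+w_i,\qquad \Theta=\sum_iw_i .$$

**Lemma 2.** Suppose that $w_i=\max_jw_j>0$ and that $w_j(a_j+\Delta w_i)\le Qw_i$ for all $j$. Then
$$\Theta+a_i-\Delta w_i\le\sqrt{\Delta Q\,(a_i+w_i)} .$$

*Proof.* Put $z=\sum_{j\sim i}a_j\zeta_jy_j$ and $W=\sum_{j\sim i}w_j\le\Delta w_i$. For neighbours $j,l$ of $i$, triangle-freeness gives $\langle y_j,y_l\rangle=\delta_{jl}+\zeta_j\zeta_l$. Hence
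$$\|z\|^2=\sum_{j\sim i}a_jw_j+W^2\le\sum_{j\sim i}w_j(a_j+\Delta w_i)\le\Delta Qw_i .$$
Balance gives $\sum_jM_{ij}a_j\zeta_j=-\Theta\zeta_i$. Therefore
$$\langle y_i,z\rangle=\sum_{j\sim i}a_j\zeta_j(M_{ij}+\zeta_i\zeta_j)=-\zeta_i(\Theta+a_i-W).$$
The lemma follows from Cauchy–Schwarz, since $\|y_i\|^2/\zeta_i^2=(a_i+w_i)/w_i$. ∎

Let $G_{ij}=\sqrt{a_ia_j}\,\langle y_i,y_j\rangle$. The matrix $G$ is positive semidefinite, has rank at most $p$, and has diagonal entries $g_i$.

**Lemma 3.** We have
$$\operatorname{tr}G^3-3\sum_ia_i(G^2)_{ii}+2\sum_ia_i^3=\Theta^3+3\Theta\sum_ia_iw_i . \tag{2}$$
Moreover, the positive numbers $\mu_i=(G^2)_{ii}/g_i$ satisfy
$$\sum_i\frac{g_i}{\mu_i}\le p,\qquad \sum_i\Big(g_i(\mu_i^2-3a_i\mu_i)+2a_i^3\Big)\le\Theta^3+3\Theta\sum_ia_iw_i . \tag{3}$$

*Proof.* Every symmetric matrix $B$ with a triangle-free graph satisfies
$$\operatorname{tr}B^3=\sum_iB_{ii}^3+3\sum_{i\ne j}B_{ii}B_{ij}^2=3\sum_iB_{ii}(B^2)_{ii}-2\sum_iB_{ii}^3 . \tag{4}$$
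Apply this to $B_{ij}=\sqrt{a_ia_j}\,M_{ij}$. Then $B=G-\xi\xi^{\mathsf T}$, where $\xi_i=\sqrt{a_i}\,\zeta_i$. Balance gives $G\xi=0$, and $\|\xi\|^2=\Theta$. Thus $B^2=G^2+\Theta\xi\xi^{\mathsf T}$ and $\operatorname{tr}B^3=\operatorname{tr}G^3-\Theta^3$, which proves (2).

Let $P$ be the orthogonal projection onto the range of $G$. Cauchy–Schwarz in an eigenbasis of $G$ gives
$$(G_{ii})^2\le P_{ii}(G^2)_{ii},\qquad ((G^2)_{ii})^2\le G_{ii}(G^3)_{ii}.$$
That is, $P_{ii}\ge g_i/\mu_i$ and $(G^3)_{ii}\ge g_i\mu_i^2$. Summing over $i$ and using (2) gives (3). ∎

## 4. Proof of Theorem B

Use the matrix (1), with $p=d+1$ and $\Delta=k\le p$. Put $\beta=p^{1/3}$, and apply Lemma 1 with $\varphi(s)=1/(1+(\beta+1)^2s)$. Then $a_i\le1$ and $a_i+(\beta+1)^2w_i=1$, so
$$g_i=1-(\beta^2+2\beta)w_i . \tag{5}$$

Suppose $\Theta>0$, and let $w=\max_iw_i$. Lemma 2 applies with $Q=1+\Delta w$. Together with the AM–GM inequality it gives
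$$\Theta\le\Delta w+\frac\beta2(1+\Delta w)+\frac{\Delta}{2\beta}\big(1-(\beta^2+2\beta)w\big)=\frac{\beta^2+\Delta}{2\beta}. \tag{6}$$
The resulting bound also holds when $\Theta=0$.

Let $S=(\operatorname{tr}G^3)^{1/3}$. Hölder's inequality gives $\operatorname{tr}G^2\le\beta S^2$ and $\operatorname{tr}G\le\beta^2S$. Since $0<a_i\le1$, identity (2) implies
$$S^2(S-3\beta)\le\Theta^2(\Theta+3).$$
As $\beta\ge1$, this forces $S\le\Theta+3\beta$. Summing (5) and using (6), we obtain
$$\begin{aligned}
n&=\operatorname{tr}G+(\beta^2+2\beta)\Theta\le3p+2\beta(\beta+1)\Theta\\
&\le3p+(\beta+1)(\beta^2+\Delta)\le\Delta p^{1/3}+6p .\qquad∎
\end{aligned}$$

## 5. The sharp bound

**Proposition 4.** Let $p\ge22$. A $p$-admissible matrix has order $n\le N(p)$. If $n=N(p)$, then its graph is a Krein graph of degree $p$.

Write $p=r^3+3r^2+r$ with real $r\ge2$, and put
$$u=r+3,\qquad L=ru,\qquad c=u^2\big(r+\tfrac32\big),\qquad E=(r+1)^2\big(r+\tfrac52\big),\qquad a_*=(c/2)^{1/3}>1 .$$
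Then $N(p)=L^2$, and
$$p=r(L+1),\qquad L(L+1)=pu,\qquad L^2-2p=r(r+2)(r^2+2r-1). \tag{7}$$

### 5.1 Choice of weights

For $0<a\le a_*$, define
$$m(a)=\min_{\mu>0}\Big(\mu^2-3a\mu+\frac{2c}{\mu}\Big),$$
$$F(a)=c-a\,m(a)-2a^3,\qquad K(a)=E+3(1-a)+\frac{m(a)-m(1)}L,$$
$$\omega(a)=\begin{cases}1+\frac79(1-a)+\frac15(1-a)^2,&0<a\le1,\\[3pt] \dfrac{r+1}{r+a},&1\le a\le a_* .\end{cases}$$
For $a=1$ the minimum is attained at $\mu=u$, so $m(1)=3u(r+1)$. The function $\omega$ is continuous and strictly decreasing, with $\omega(1)=1$ and $0<\omega<2$.

We will choose the weights so that $Lw_i=\omega(a_i)$, apart from a cutoff at $a_*$. The function $\omega$ is designed to be small enough for Lemma 2 and large enough for Lemma 3. The next lemma makes this precise. Its proof is one-variable calculus and is given in Section 6.

**Lemma 5.**

(a) The function $(a+r)\,\omega(a)$ is nonincreasing on $(0,a_*]$.

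(b) If $0<a\le1$ and $w=\omega(a)/L$, then $\sqrt{p(a+pw)(a+w)}\le L+a-pw$.

(c) We have $\omega(a)K(a)\ge F(a)$ on $(0,a_*]$, with strict inequality for $a<1$. Also $F(a_*)=0$ and $K(a_*)>0$.

The function $a\mapsto\omega(a)/(La)$ decreases continuously from $\infty$ to $s_*=\omega(a_*)/(La_*)$. Let $\varphi$ be its inverse on $[s_*,\infty)$, and put $\varphi=a_*$ on $[0,s_*]$. For $s\ge1/L$ we have $\varphi(s)\ge1/(Ls)$, so Lemma 1 applies.

Fix the resulting balanced representation of a $p$-admissible matrix $M$. For every $i$,
$$Lw_i=\omega(a_i),\qquad\text{or}\qquad a_i=a_*\ \text{ and }\ 0\le Lw_i\le\omega(a_*). \tag{8}$$
Moreover, $a_i<1$ if and only if $\zeta_i^2>1/L$.

### 5.2 Proof of Proposition 4

**Case 1: some $\zeta_i^2>1/L$.** We show that $n<L^2$.

Choose $i$ with $a_i$ smallest. Then $a_i<1$ and $w_i=\max_jw_j$. Also $pw_i\ge p/L\ge r$. By (8) and Lemma 5(a), every $j$ satisfies
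$$Lw_j(a_j+pw_i)\le\omega(a_j)(a_j+r)+\omega(a_j)(pw_i-r)\le Lw_i(a_i+pw_i).$$
So Lemma 2 applies with $\Delta=p$ and $Q=a_i+pw_i$. Comparing it with Lemma 5(b) gives
$$\Theta\le L .$$

Add $2c$ times the first inequality in (3) to the second. By the definition of $m$ and the bound $\Theta\le L$,
$$\sum_i\Big((a_i+w_i)\,m(a_i)+2a_i^3-3La_iw_i\Big)\le2cp+L^3 .$$
Put $b=LE+3L-m(1)=u(rE-3)>0$. Then $m(a)-3La=LK(a)-b$, and the last inequality gives
$$cn+\sum_i\big(Lw_iK(a_i)-F(a_i)\big)\le2cp+L^3+b\Theta\le2cp+L^3+bL=cL^2 .$$
The final equality follows from (7) and the polynomial identity
$$r^2(r+3)+rE-3=\big(r+\tfrac32\big)(r+2)(r^2+2r-1).$$
By (8) and Lemma 5(c), every term of the sum is nonnegative and at least one is positive. Hence $n<L^2$.

**Case 2: all $\zeta_i^2\le1/L$.** Suppose that $n=\kappa L^2$ with $\kappa\ge1$. We show that $\kappa=1$ and that the graph is a Krein graph.

List the eigenvalues of $M$ as $\nu_1,\dots,\nu_p\ge0$ and $-\lambda\le0$, the others being zero. Since $M+\zeta\zeta^{\mathsf T}$ is positive semidefinite,
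$$\lambda\le\|\zeta\|^2\le\kappa L. \tag{9}$$
From $\operatorname{tr}M=n$ and (4),
$$\sum_j\nu_j=n+\lambda,\qquad\sum_j(\nu_j^3-3\nu_j^2)=\lambda^3+3\lambda^2-2n .$$
Put $v=\kappa u$ and $\psi(x)=x^3+3x^2-3v(v-2)x$. Then
$$0\le\sum_j(\nu_j-v)^2(\nu_j+2v-3)=\psi(\lambda)-\big(3v(v-2)+2\big)n+pv^2(2v-3). \tag{10}$$

The function $\psi$ is convex on $[0,\infty)$, and $\psi(0)=0$. Also $\psi(\kappa L)>0$, because $\kappa L=rv\ge2v$. So $\psi(\lambda)\le\psi(\kappa L)$, with equality only if $\lambda=\kappa L$. By (7) we have $n+\kappa L=pv$. Hence the right side of (10) is at most
$$\kappa^3L^3+3\kappa^2L^2-2\kappa L^2-pv^2(v-3)=-\kappa ru^2(\kappa-1)\big(\kappa u(3r+1)-2r\big).$$
This is negative for $\kappa>1$. Therefore $\kappa=1$, and equality holds throughout. That is, $\lambda=L$, every $\nu_j=u$, and, by (9), every $\zeta_i^2=1/L$.

A unit eigenvector $e$ for $-L$ satisfies $-L=\|\sum_ie_iy_i\|^2-\langle e,\zeta\rangle^2$. As $\|\zeta\|^2=L$, it is parallel to $\zeta$. Conjugating $M$ by a diagonal matrix of signs changes neither its graph nor its spectrum, so we may assume that $M\mathbf 1=-L\mathbf 1$. With $J$ the all-ones matrix, the spectral decomposition gives
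$$M^2-uM=\frac{L(L+u)}{n}J=\frac{r+1}{r}J . \tag{11}$$

Thus every row satisfies
$$\sum_{j\sim i}M_{ij}=-(L+1),\qquad\sum_{j\sim i}M_{ij}^2=u+\frac1r=\frac{L+1}r .$$
Each sum has at most $p=r(L+1)$ terms, so equality holds in Cauchy–Schwarz. The graph is therefore $p$-regular, and $M_{ij}=-1/r$ on every edge. By (11), any two distinct nonadjacent vertices have $r(r+1)$ common neighbours. The graph is triangle-free, so it is a Krein graph. ∎

### 5.3 Proof of Theorem A

Proposition 4, applied to the matrix (1), gives $f(d)\le N(d+1)$ for $d\ge21$. To compare $N(p)$ with $p^{4/3}+2p$, put $z=r+1\ge3$. Then $p=z^3-2z+1>(z-1/z)^3$, so by (7),
$$p^{4/3}>(z^3-2z)(z-1/z)=(z^2-2)(z^2-1)=N(p)-2p .$$
This proves part 1.

Now let $d\ge22$, and let the set lie on a sphere of radius $R$. If $R<1/\sqrt2$, it has at most $2d+2$ points by [3], and $2d+2<N(d)$ by (7). If $R\ge1/\sqrt2$, the matrix (1) is $d$-admissible. Proposition 4 then gives the bound, and gives a Krein graph in the case of equality.

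For the converse we use the standard spherical embedding of a strongly regular graph. For $r=1$ this is the 16-point example of Larman and Rogers [9]; see also [12, §7.2].

Let $A$ be the adjacency matrix of a Krein graph of degree $p=d$. Since $A^2=pI+r(r+1)(J-I-A)$, the eigenvalues of $A$ on $\mathbf 1^\perp$ lie in $\{r,-r(r+2)\}$. So all eigenvalues of $I-A/r+J/L$ lie in $\{0,u\}$. Its trace is $L(L+1)=pu$, so it is the Gram matrix of $L^2$ vectors $y_i\in\mathbb R^d$ of equal length. For $i\ne j$, the points $y_i/\sqrt2$ and $y_j/\sqrt2$ have squared distance $1+A_{ij}/r$. As the graph is triangle-free, these $N(d)$ points form an almost-equidistant set. ∎

## 6. Proof of Lemma 5

For $0<a\le1$ write $\delta=1-a\in[0,1)$.

**(a)** The function is constant on $[1,a_*]$. On $(0,1)$ its derivative is $\omega-(\frac79+\frac25\delta)(a+r)$. This is negative, because
$$\big(\tfrac79+\tfrac25\delta\big)(a+r)\ge\big(\tfrac79+\tfrac25\delta\big)(3-\delta)=\tfrac73+\tfrac{19}{45}\delta-\tfrac25\delta^2\ge\tfrac73>\omega .$$

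**(b)** The right side is positive, since $pw<2p/L<2(r+1)<L$. So it suffices to show that
$$D:=(L+a-pw)^2-p(a+pw)(a+w)=(L+a)^2-pa^2-pw\big(2L+(p+3)a\big)$$
is nonnegative. Direct substitution gives
$$(L+a)^2-pa^2=(L+1)\big((r+1)^2+2(r-1)\delta-r\delta^2\big)+\delta^2,$$
$$pw\big(2L+(p+3)a\big)=(L+1)\,\omega(a)\big((r+1)^2-(r^2+1)\delta\big).$$
Hence
$$\frac D{L+1}\ge\frac{2(r-2)(r+4)}9\,\delta+\frac{26r^2-63r+26}{45}\,\delta^2+\frac{r^2+1}5\,\delta^3 .$$
All three coefficients are nonnegative for $r\ge2$.

**(c)** The expression defining $m(a)$ is strictly convex in $\mu$. Its minimizer $\mu=\mu(a)$ is determined by $\mu^2(2\mu-3a)=2c$. In particular, $\mu(1)=u$ and $\mu(a_*)=2a_*$, and $\mu(a)>2a$ for $a<a_*$. Substitution and differentiation give
$$m=3\mu(\mu-2a),\qquad m'=-3\mu,\qquad\mu'=\frac{\mu}{2(\mu-a)}\in(0,1],$$
$$F=(\mu-2a)^2\big(\mu-\tfrac a2\big),\qquad F'=-3(\mu-a)(\mu-2a).$$
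Thus $F(1)=E=K(1)$ and $F(a_*)=0$.

*The range $0<a<1$.* The function $x^2-3x+2c/x$ on $x>0$ has second derivative at least 2 and is minimal at $x=u$. So it is at least $m(1)+(x-u)^2$. Adding $3\delta x$ and minimizing over $x$ gives
$$m(a)\ge m(1)+3u\delta-\tfrac94\delta^2 .$$
Insert this in the definitions of $F$ and $K$, and use $L\ge10$:
$$F(a)\le E+3(r+1)(r+2)\delta+\big(3r+\tfrac{21}4\big)\delta^2,\qquad K(a)\ge E+\big(3+\tfrac3r\big)\delta-\tfrac14\delta^2 .$$
It follows that $\omega K-F\ge c_1\delta+c_2\delta^2+c_3\delta^3-\frac1{20}\delta^4$, where
$$\begin{aligned}
c_1&=\tfrac79E+3+\tfrac3r-3(r+1)(r+2),\\
c_2&=\tfrac15E+\tfrac73\big(1+\tfrac1r\big)-3r-\tfrac{11}2,\\
c_3&=\tfrac35\big(1+\tfrac1r\big)-\tfrac7{36}>\tfrac1{20}.
\end{aligned}$$
At $r=2$ we have $E=\frac{81}2$, $c_1=0$ and $c_2=\frac1{10}$. Since $dE/dr=3(r+1)(r+2)$, for $r\ge2$ we have
$$\frac{dc_1}{dr}\ge7(r+2)-\tfrac34-(6r+9)>0,\qquad\frac{dc_2}{dr}\ge\tfrac{36}5-\tfrac7{12}-3>0 .$$
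So $c_1\ge0$ and $c_2>0$, and hence $\omega K>F$.

*The range $1\le a\le a_*$.* We have $a_*^3<u^3/2$, so $a_*<\frac45u$ and $\mu\le2a_*<\frac85u$. Therefore $0<-K'=3+3\mu/L<6$. Using $E\ge\frac{27}2(r+1)$, we get
$$K(a)\ge E-6\big(\tfrac45u-1\big)\ge6(r+1)>0 .$$
Consequently
$$-\frac{K'}K\le\frac1{r+1},\qquad-\frac{\omega'}\omega=\frac1{r+a}\le\frac1{r+1}.$$
Since $\mu'\le1$, the quantity $\mu-2a$ decreases from $r+1$ to $0$. So for $a<a_*$,
$$-\frac{F'}F=\frac{3(\mu-a)}{(\mu-2a)(\mu-a/2)}\ge\frac2{\mu-2a}\ge\frac2{r+1}.$$
Thus $\omega K/F$ is nondecreasing on $[1,a_*)$, and it equals 1 at $a=1$. At $a=a_*$ we have $\omega K>0=F$. ∎

## References

[1] C. Bachoc, B. Bekker, P. Moustrou, F. M. de Oliveira Filho, *Obtuse almost-equiangular sets*, arXiv:2504.11086.

[2] M. Balko, A. Pór, M. Scheucher, K. Swanepoel, P. Valtr, *Almost-equidistant sets*, Graphs Combin. 36 (2020), 729–754.

[3] K. Bezdek, Z. Lángi, *Almost equidistant points on $S^{d-1}$*, Period. Math. Hungar. 39 (1999), 139–144.

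[4] A. E. Brouwer, H. Van Maldeghem, *Strongly Regular Graphs*, Cambridge University Press, 2022.

[5] L. Deaett, *The minimum semidefinite rank of a triangle-free graph*, Linear Algebra Appl. 434 (2011), 1945–1955.

[6] A. Douady, C. J. Earle, *Conformally natural extension of homeomorphisms of the circle*, Acta Math. 157 (1986), 23–48.

[7] A. L. Gavrilyuk, A. A. Makhnev, *On Krein graphs without triangles*, Dokl. Math. 72 (2005), 591–594.

[8] A. Kupavskii, N. H. Mustafa, K. J. Swanepoel, *Bounding the size of an almost-equidistant set in Euclidean space*, Combin. Probab. Comput. 28 (2019), 280–286.

[9] D. G. Larman, C. A. Rogers, *The realization of distances within sets in Euclidean space*, Mathematika 19 (1972), 1–24.

[10] R. E. A. C. Paley, *On orthogonal matrices*, J. Math. and Phys. 12 (1933), 311–320.

[11] A. Polyanskii, *On almost-equidistant sets*, arXiv:1707.00295.

[12] A. Polyanskii, *On almost-equidistant sets II*, Electron. J. Combin. 26(2) (2019), P2.14.

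[13] M. Rosenfeld, *Almost orthogonal lines in $E^d$*, in: Applied Geometry and Discrete Mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4, Amer. Math. Soc., 1991, 489–492.
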